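\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Asymptotic Plateau problem: a short proof]{A short solution of the asymptotic Plateau problem for CMC hypersurfaces in Hadamard manifolds with a helicoidal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\geq3$, be a Hadamard manifold with $K_M\leq-\alpha<0$ which is strictly convex at infinity, and let $\{\varphi_t\}$ be a one parameter group of isometries translating a geodesic. J.-B. Casteras and J. Ripoll proved that, for $|H|<\sqrt\alpha$, every compact $\{\varphi_t\}$-shaped topological hypersurface of $\partial_\infty M$ bounds a complete Killing graph of constant mean curvature (CMC) $H$. We give a short proof of this theorem which uses no previous existence result or estimate for Killing graphs. The main point is that $\cosh r$, where $r$ is the distance to the translated geodesic, produces an explicit subsolution and an explicit supersolution on a whole ball, both taking any prescribed smooth boundary values.
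\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Hadamard manifold of dimension $n\geq3$ and let $\overline M=M\cup\partial_\infty M$ be its compactification in the cone topology \cite{EO}. The points of $\partial_\infty M$ lying in the closure of a set $S$ form its asymptotic boundary $\partial_\infty S$. In the asymptotic Plateau problem one prescribes a number $H$ and a compact topological hypersurface $\Gamma\subset\partial_\infty M$ without boundary, and looks for a complete hypersurface $S$ of constant mean curvature $H$ with $\partial_\infty S=\Gamma$.

In the hyperbolic space, the minimal case was treated by M. T. Anderson \cite{A} with Geometric Measure Theory. Such methods apply to quite general Hadamard manifolds (see \cite{CHR}), but the solutions may be singular. Smooth solutions were found as graphs by F. H. Lin \cite{L} and, for starshaped $\Gamma$, by B. Guan and J. Spruck \cite{GS}. J.-B. Casteras and J. Ripoll \cite{CR} extended the latter result to variable curvature. Their statement involves three notions.

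A one parameter group $\{\varphi_t\}$ of isometries of $M$ is \emph{helicoidal} if $\varphi_t(\gamma(s))=\gamma(s+t)$ for some unit speed geodesic $\gamma$ and all $s,t$. The group acts continuously on $\overline M$ and fixes $\gamma(\pm\infty)$. One calls $\Gamma$ \emph{$\{\varphi_t\}$-shaped} if it meets each of the other orbits in $\partial_\infty M$ exactly once.

The \emph{strict convexity (SC) condition} of J. Ripoll and M. Telichevesky \cite{RT} requires that, for every open $W\subset\partial_\infty M$, each $x\in W$ have an open neighborhood $\Omega$ in $\overline M$ such that $\Int(\partial_\infty\Omega)\subset W$ and $M\setminus\Omega$ is convex with $C^2$ boundary. (In \cite{RT,CR} the neighborhood property is written $x\in\Int(\partial_\infty\Omega)$. We understand it as it is explained in the introduction of \cite{RT} and used in both papers.)

\begin{theorem}[Casteras--Ripoll]\label{main}
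Suppose that $K_M\leq-\alpha<0$, that $M$ satisfies the SC condition and that $\{\varphi_t\}$ is helicoidal. For every compact embedded $\{\varphi_t\}$-shaped topological hypersurface $\Gamma\subset\partial_\infty M$ and every $H$ with $|H|<\sqrt\alpha$, there is a complete, properly embedded hypersurface $S$ of constant mean curvature $H$ which meets each orbit of $\{\varphi_t\}$ in $M$ exactly once and satisfies $\partial_\infty S=\Gamma$.
\end{theorem}

Pinched negative curvature implies the SC condition \cite{RT}. As in \cite{CR}, one deduces:

\begin{corollary}
Theorem \ref{main} applies to every rank $1$ symmetric space of noncompact type, with $\{\varphi_t\}$ the group of transvections along a geodesic.
\end{corollary}

The proof in \cite{CR} obtains $S$ as a limit of compact Killing graphs, and so does ours. In \cite{CR} this rests on two substantial results. One is the solution of the Dirichlet problem by M. Dajczer and J. H. de Lira \cite{DL}. It needs separate barrier constructions for the height and for the boundary gradient, a global gradient estimate, and a minimal graph, found by the calculus of variations, from which to start the continuity method. Its proof must moreover be reexamined to remove a hypothesis on the Ricci curvature. The other is an interior gradient estimate, obtained by differentiating the equation in a frame adapted to a Riemannian submersion, as in \cite{DLR}.

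We use neither. Let $r$ be the distance to $\gamma$. For boundary data $F$ on the ball of radius $k$ and small $\varepsilon$, the functions
\[
w_\pm=F\pm\varepsilon^{-1}(\cosh k-\cosh r)
\]
turn out to be a supersolution and a subsolution on the whole ball. This one pair gives the height estimate, the boundary gradient estimate and the starting point of the continuity method. A single maximum principle argument (Theorem \ref{grad}) then bounds the gradient, both globally and in the interior. The quotient metric and the explicit form of the equation never appear.

Several ideas are borrowed. Theorem \ref{grad} follows the method of N. Korevaar and L. Simon (see \cite{K}), which was combined with the Jacobi equation in \cite{E,RSS} for products and in \cite{DL2} for warped products; see also \cite[Section 6]{DL}. Our only change is to replace the computation of the derivatives of the cutoff function by the identity \eqref{split}, which does not depend on the integrability of the distribution orthogonal to the orbits. Local boundary barriers built from mean convex cylinders go back to J. Serrin \cite{S} and are those of \cite{DL}. The use of the distance to a convex set as a barrier at infinity comes from \cite{Ch,RT,CR}.

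\section{Proofs of the results}

We rescale so that $\alpha=1$, and put $m=n-1\geq2$, $o=\gamma(0)$ and $V=\gamma'(0)^\perp\cong\mathbb R^m$. The normal exponential map of $\gamma$ is a diffeomorphism, hence so is
\[
V\times\mathbb R\to M,\qquad(v,t)\mapsto\varphi_t(\exp_ov)=\exp_{\gamma(t)}(d\varphi_t(v)).
\]
We use it to identify $M$ with $V\times\mathbb R$. Then $r=|v|$, and $Y=\partial_t$ is the Killing field of $\{\varphi_t\}$. Functions on $V$ are regarded as functions on $M$ independent of $t$. We write $B_k=\{v\in V:|v|\leq k\}$, $D$ for Euclidean derivatives on $V$, and $\nabla$ for covariant derivatives on $M$.

The \emph{Killing graph} of a function $u$ is $\Sigma=\Gr(u)=\{t=u(v)\}$. We set
\[
\nu=\frac{\nabla(t-u)}{|\nabla(t-u)|},\qquad\Theta=\langle Y,\nu\rangle=\frac1{|\nabla(t-u)|}>0.
\]
Over a compact subset of $V$, the quantities $1/\Theta$ and $1+|Du|$ are comparable, with constants independent of $u$. Let $h=Q[u]$ be the mean curvature of $\Sigma$ with respect to $\nu$, viewed as a function of $v$. Every $C^2$ function $f$ on $M$ satisfies
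\begin{equation}\label{lap}
\Delta_\Sigma f=\tr_{T\Sigma}\nabla^2f+mh\,\nu(f).
\end{equation}
The flow of $Y=Y^\top+\Theta\nu$ preserves mean curvature. The formula for the variation of the mean curvature therefore gives the Jacobi equation (see \cite{FR})
\begin{equation}\label{jac}
\Delta_\Sigma\Theta+\big(|A|^2+\Ric(\nu,\nu)\big)\Theta=-m\,Y^\top(h)=m\,\nu(h)\,\Theta,
\end{equation}
where $A$ is the second fundamental form and the last equality is $Y(h)=0$.

For $h,F\in C^\infty(B_k)$ we consider the Dirichlet problem
\begin{equation}\label{dir}
Q[u]=h\ \text{ in }B_k,\qquad u=F\ \text{ on }\partial B_k,\qquad u\in C^\infty(B_k).
\end{equation}
Taking $f=t-u$ in \eqref{lap} shows that $Q[u]=a^{ij}(v,Du)D_{ij}u+b(v,Du)$ with smooth coefficients, $(a^{ij})$ being a positive multiple of the inverse of the induced metric. Like every elliptic operator of this form, $Q$ has the following textbook properties \cite{GT}.
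\begin{itemize}
\item[(E1)] If $Q[u]\geq Q[w]$ in $B_k$ and $u\leq w$ on $\partial B_k$, then $u\leq w$ (Theorem 10.1).
\item[(E2)] For fixed $F$, the set of smooth $h$ for which \eqref{dir} is solvable is open in the $C^1$ norm. This follows from the inverse function theorem and Theorems 6.14 and 6.19, since the linearization of $Q$ has no term of order zero.
\item[(E3)] Bounds on $B_k$ for $u$, $Du$, and $h$ with all its derivatives give bounds for all derivatives of $u$ on smaller balls, and on all of $B_k$ when $F$ is fixed (Theorems 13.6 and 13.7 and the Schauder estimates).
\end{itemize}

We start with the gradient estimate.

\begin{theorem}\label{grad}
Given $R,\Lambda>0$, there is $L$, depending only on $R$, $\Lambda$ and the ambient geometry, with the following property. Let $u\in C^\infty(B_k)$ and $h=Q[u]$ satisfy $|u|,|h|,|Dh|\leq\Lambda$. If $k\geq R+1$, or if $|Du|\leq\Lambda$ on $\partial B_k$, then $|Du|\leq L$ on $B_k\cap B_R$.
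\end{theorem}

\begin{proof}
Let $\psi=t+\Lambda+1+(2\Lambda+1)(R^2-r^2)$, a smooth function on $M$. On $\Sigma=\Gr(u)$ we have $\psi\geq1$ where $r\leq R$, $\psi\leq0$ where $r\geq R+1$, and
\begin{equation}\label{split}
1=Y(\psi)=\langle Y,\nabla^\Sigma\psi\rangle+\Theta\,\nu(\psi).
\end{equation}
The set $\Sigma^+=\Sigma\cap\{\psi>0\}$ lies in the fixed compact set $B_{R+1}\times[-\Lambda,\Lambda]$. By \eqref{lap}, \eqref{jac} and \eqref{split}, there is thus a constant $c>0$, independent of $u$ and $k$, such that on $\Sigma^+$
\[
\psi\leq c,\qquad\Delta_\Sigma\psi\geq-c,\qquad\Delta_\Sigma\Theta\leq c\,\Theta,\qquad|\nabla^\Sigma\psi|+\Theta\geq2/c.
\]
By hypothesis we may also assume that $\Theta\geq1/c$ on $\Sigma^+\cap\partial\Sigma$, a set which is empty if $k\geq R+1$.

Fix $\lambda>0$ with $\lambda^2/c^2>c\lambda+c$ and put $\eta=e^{\lambda\psi}-1$. The maximum $\mu$ of $\eta/\Theta$ on $\Sigma$ is positive, so it is attained at some $p\in\Sigma^+$. Suppose that $\Theta(p)<1/c$. Then $p\notin\partial\Sigma$ and $|\nabla^\Sigma\psi|(p)>1/c$. The function $\eta-\mu\Theta$ is nonpositive and vanishes at $p$, so at this point
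\[
0\geq\Delta_\Sigma\eta-\mu\Delta_\Sigma\Theta\geq\Delta_\Sigma\eta-c\eta\geq e^{\lambda\psi}\big(\lambda^2/c^2-c\lambda-c\big)>0,
\]
which is absurd. Hence $\Theta(p)\geq1/c$ and $\mu\leq ce^{\lambda c}$. Where $r\leq R$ we conclude that $1/\Theta\leq ce^{\lambda c}/(e^\lambda-1)$.
\end{proof}

All our barriers come from the next lemma, a form of the Hessian comparison theorem.

\begin{lemma}\label{hess}
{\rm(a)} If $d$ is the distance to a closed convex domain $C$ with $C^2$ boundary, then $\nabla^2d(X,X)\geq\tanh d\,|X|^2$ on $M\setminus C$ for all $X\perp\nabla d$.

{\rm(b)} The smooth function $f=\cosh r$ satisfies, at every point of $M$,
\begin{equation}\label{key}
\tr_E\nabla^2f>m|\nabla f|\quad\text{for every tangent hyperplane }E.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be $d$ or $r$; it is $C^2$ where it is positive. Let $\sigma:[0,\ell]\to M$ be the unit speed shortest geodesic from $\{\rho=0\}$ to a point with $\rho=\ell>0$. A vector $X\perp\sigma'(\ell)$ is the value at $\ell$ of a Jacobi field $J\perp\sigma'$ arising from a variation of $\sigma$ through such geodesics. Convexity of $\{\rho=0\}$ gives $\langle J',J\rangle(0)\geq0$, and $K_M\leq-1$ gives $\langle J',J\rangle'\geq|J'|^2+|J|^2$. Thus
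\[
\nabla^2\rho(X,X)=\langle J',J\rangle(\ell)\geq\sum_{i=1}^m\int_0^\ell\big((y_i')^2+y_i^2\big),
\]
where the $y_i$ are the components of $J$ in a parallel orthonormal frame $e_1,\dots,e_m$ normal to $\sigma$. If $\kappa'=1-\kappa^2$, then $(y')^2+y^2=(\kappa y^2)'+(y'-\kappa y)^2$. So the $i$-th integral is at least $\tanh\ell\;y_i(\ell)^2$, and at least $\coth\ell\;y_i(\ell)^2$ if $y_i(0)=0$. The first bound proves (a).

For $\rho=r$ take $e_1(0)=\gamma'$, so that $y_i(0)=0$ for $i\geq2$. Since $\nabla^2f=\cosh r\,dr^2+\sinh r\,\nabla^2r$, we obtain for every vector $X$
\[
\nabla^2f(X,X)\geq\cosh r\,|X|^2-\frac{\langle X,e_1\rangle^2}{\cosh r}.
\]
Hence $\tr_E\nabla^2f-m|\nabla f|\geq me^{-r}-1/\cosh r$ for $r>0$, and by continuity for $r=0$. The right side is positive because $m\geq2$ and $2\cosh r>e^r$.
\end{proof}

\begin{lemma}\label{ball}
If $|H|<1$, then \eqref{dir} is solvable with $h=H$ for every $k>0$ and every $F\in C^\infty(B_k)$.
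\end{lemma}

\begin{proof}
Let $f_\pm=\cosh r\pm\varepsilon(t-F)$. For small $\varepsilon>0$ these functions still satisfy \eqref{key} on the compact set $B_k\times\{0\}$. Their differentials are invariant under the flow, so they satisfy \eqref{key} on all of $B_k\times\mathbb R$. The level set $\{f_\pm=\cosh k\}$ is the graph of
\[
w_\pm=F\pm\varepsilon^{-1}(\cosh k-\cosh r),
\]
and its normal is $\nu=\pm\nabla f_\pm/|\nabla f_\pm|$. On this graph, \eqref{lap} reads $0=\tr_{T\Sigma}\nabla^2f_\pm\pm mQ[w_\pm]\,|\nabla f_\pm|$. Therefore
\[
Q[w_+]<-1<H<1<Q[w_-]\ \text{ in }B_k,\qquad w_+=w_-=F\ \text{ on }\partial B_k.
\]

Let $I$ be the set of $\tau\in[0,1]$ for which \eqref{dir} is solvable with right side $h_\tau=\tau H+(1-\tau)Q[w_-]$. It contains $0$, with solution $w_-$, and it is open by (E2). As $Q[w_+]\leq h_\tau\leq Q[w_-]$, any solution satisfies $w_-\leq u\leq w_+$ by (E1), with equality on $\partial B_k$. This bounds $|u|$ on $B_k$ and $|Du|$ on $\partial B_k$ independently of $\tau$. Theorem \ref{grad} with $R=k$ and (E3) now bound all derivatives of $u$, so $I$ is closed. Hence $1\in I$.
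\end{proof}

It remains to describe $\Gamma$ in our coordinates. Let $P=\exp_oV$. By the definition of the cone topology, $\theta\mapsto\xi_\theta=\lim_{s\to\infty}\exp_o(s\theta)$ is a homeomorphism from the unit sphere $\partial B_1$ onto $\partial_\infty P$.

\begin{lemma}\label{top}
As $t\to\pm\infty$, $\varphi_t(p)\to\gamma(\pm\infty)$ uniformly in $p\in\overline P$. Moreover $\gamma(\pm\infty)\notin\Gamma$, and $\Gamma=\{\varphi_{\phi(\theta)}(\xi_\theta):\theta\in\partial B_1\}$ for a continuous function $\phi$.
\end{lemma}

\begin{proof}
For $p\in P\setminus\{o\}$ and $t\neq0$, the triangle with vertices $o$, $\gamma(t)$, $\varphi_t(p)$ has a right angle at $\gamma(t)$. The angles of its comparison triangle in the hyperbolic plane are no smaller than its own. Hence $\varphi_t(p)$ is at distance at least $|t|$ from $o$, and the angle at $o$ is at most the angle of parallelism of $|t|$:
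\begin{equation}\label{angle}
\cos\angle_o\big(\varphi_t(p),\gamma(t)\big)\geq\tanh|t|.
\end{equation}
By continuity this holds for all $p\in\overline P$, which proves the first assertion.

Consequently $(p,t)\mapsto\varphi_t(p)$ extends to a continuous map $\overline P\times[-\infty,\infty]\to\overline M$. It is onto, since its image is compact and contains $M$. Seen from $o$, the set $\partial_\infty P$ is orthogonal to $\gamma$. So it avoids the fixed points $\gamma(\pm\infty)$ and, by \eqref{angle}, its own translates by $t\neq0$. We obtain a continuous proper bijection, hence a homeomorphism,
\[
\partial_\infty P\times\mathbb R\to\partial_\infty M\setminus\{\gamma(\pm\infty)\}.
\]
Since $\Gamma$ is $\{\varphi_t\}$-shaped, the projection of $\Gamma'=\Gamma\setminus\{\gamma(\pm\infty)\}$ to $\partial_\infty P$ is a continuous bijection of $(n-2)$-manifolds. By invariance of domain it is a homeomorphism, so $\Gamma'$ is the graph of a continuous function. Being compact and dense in $\Gamma$, it equals $\Gamma$.
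\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\theta\in\partial B_1$, the curve $\sigma_\theta(s)=(s\theta,\phi(\theta))$, $s\geq0$, is a geodesic ray from $\gamma(\phi(\theta))$ to a point of $\Gamma$. For each integer $k\geq1$, uniform approximation of $\phi$ gives $F_k\in C^\infty(B_k)$ such that $(k\theta,F_k(k\theta))$ is within distance $1$ of $\sigma_\theta(k)$ for all $\theta$. By Lemma \ref{ball} there is $u_k$ with $Q[u_k]=H$ in $B_k$ and $u_k=F_k$ on $\partial B_k$. Put $\Sigma_k=\Gr(u_k)$ and $Z=\bigcup_k\Sigma_k$. We claim that
\begin{equation}\label{trap}
\partial_\infty Z\subset\Gamma.
\end{equation}

Let $x\in W=\partial_\infty M\setminus\Gamma$, take $\Omega$ from the SC condition, and let $d$ be the distance to the convex set $C=M\setminus\Omega$. Then $x\notin\partial_\infty C$. The open set $\partial_\infty M\setminus\partial_\infty C$ lies in $\partial_\infty\Omega$, hence in $W$, so $\Gamma\subset\partial_\infty C$. Each $\sigma_\theta$ is therefore asymptotic to a ray contained in $C$. The convex function $d\circ\sigma_\theta$ is then bounded, hence nonincreasing. Choose $\delta$ with
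\[
\delta\geq1+\max_\theta d\big(\gamma(\phi(\theta))\big),\qquad\tanh\delta>|H|.
\]
Then $d\leq\delta$ on every $\partial\Sigma_k$. If the maximum of $d$ on $\Sigma_k$ exceeded $\delta$, it would be attained at an interior point, where $T\Sigma_k\perp\nabla d$. There \eqref{lap} and Lemma \ref{hess}(a) would give
\[
0\geq\Delta_{\Sigma_k}d\geq m(\tanh d-|H|)>0.
\]
So $Z$ lies within distance $\delta$ of $C$. It follows that $\partial_\infty Z\subset\partial_\infty C$ and $x\notin\partial_\infty Z$, which proves \eqref{trap}.

The $u_k$ are uniformly bounded, for otherwise, by Lemma \ref{top}, $Z$ would accumulate at one of the points $\gamma(\pm\infty)\notin\Gamma$. By Theorem \ref{grad} and (E3), a subsequence converges smoothly on compact sets to a bounded $u\in C^\infty(V)$ with $Q[u]=H$. The graph $S=\Gr(u)$ has constant mean curvature $H$, meets each orbit in $M$ once, and is properly embedded, hence complete.

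Since $S\subset\overline Z$, we have $\partial_\infty S\subset\Gamma$ by \eqref{trap}. Conversely, given $\theta\in\partial B_1$, choose $s_j\to\infty$ such that $u(s_j\theta)$ converges, say to $t_0$. The points $\varphi_{u(s_j\theta)}(\exp_o(s_j\theta))$ of $S$ converge to $\varphi_{t_0}(\xi_\theta)$. This limit lies in $\partial_\infty S\subset\Gamma$, so it is the unique point $\varphi_{\phi(\theta)}(\xi_\theta)$ of $\Gamma$ on the orbit of $\xi_\theta$. As $\theta$ is arbitrary, $\partial_\infty S=\Gamma$.
\end{proof}

\end{document}
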